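\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Dp}{\Delta_\phi}
\newcommand{\FP}{\mathrm{FP}\!\int}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Thermal holographic correlators\\ from the stress-tensor sector alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The OPE of a holographic thermal two-point function splits into a stress-tensor sector and a double-trace sector. The thermal bootstrap recovers part of the second from the first by a Borel resummation that has so far been tested numerically. A time-independent term, on which the KMS condition is silent, has required a separate bulk calculation. We prove that the stress-tensor sector determines all double-trace data, for the planar black hole in any $d\geq3$ and any external dimension for which the two sectors do not mix. At each order in the spatial separation, the real-time stress-tensor series converges for $|t|<\beta/[2\sin(\pi/d)]$, continues analytically along the positive axis and decays there exponentially. Every double-trace coefficient, of any spin and including that of $\phi^2$, is obtained by integrating these functions against elementary kernels. As consequences, we prove that the Borel solution of the KMS sum rules exists and is exact, give a formula for the term it misses, and replace the divergent series by absolutely convergent ones.
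\end{abstract}

\section{Introduction and Summary}

The two-point function of a scalar operator $\phi$ in the state dual to a planar AdS black hole is built from two kinds of OPE data. Multi-stress-tensor coefficients follow from an algebraic recursion near the AdS boundary \cite{FH}. Double-trace coefficients depend on regularity at the horizon and are much harder to reach \cite{PSW}. The two sectors are not independent. The first has bouncing singularities at complex times, which the second must cancel \cite{CLPV}, and their sum must satisfy the KMS condition \cite{IKMPS,MMP}.

Buri\'c, Gusev and Parnachev proposed that these requirements fix the double-trace sector \cite{BGP1}. They solved the KMS sum rules at zero spatial separation in an asymptotic model, where $\Dp$ is a half-integer and the multi-stress-tensor coefficients are replaced by their leading large-order form. They also found that inserting the exact coefficients one at a time gives a factorially divergent series. In \cite{BGP2} they resummed this series by the Pad\'e--Borel method and found numerical agreement with the bulk. In \cite{BGP3} they extended the method to nonzero separation $x$, and so to individual spins. There the KMS condition leaves a function $c(x)$ undetermined, and they obtained it by solving the zero-frequency wave equation between the boundary and the horizon. Double-trace data have also been computed from the bulk in \cite{NPS}.

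This leaves two questions. Does the Borel sum of the exact series exist, and does it equal the holographic answer with no non-perturbative correction? Can $c(x)$, and with it $\langle\phi^2\rangle_\beta$, be computed from the multi-stress-tensor coefficients without returning to the bulk?

Several ingredients of an answer are known. Dispersion relations fix the correlator at $x=0$ up to a constant once its discontinuity is given \cite{BBMMP1,GLS}, and decay at late times was used to fix this constant in the asymptotic model \cite{BGP1}. The short-time expansion of the retarded correlator contains only the stress-tensor sector \cite{ACCM,JR}. At fixed spatial momentum, this expansion has been continued numerically to late times \cite{AIKW} and Borel resummed to give double-trace data at zero momentum \cite{AW}. Transport coefficients have been estimated from OPE data in \cite{Rat}. An exact WKB analysis at a fixed ratio of momentum to frequency gives a wedge in which the Borel sum reproduces the retarded correlator \cite{GJ}. The local double-trace coefficients, however, involve an integral over all spatial momenta and a sum over all Matsubara frequencies, including zero. They require estimates that are uniform in these variables, and we supply such estimates here.

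We find that the answer to both questions is yes. The main results are the following.

\begin{itemize}
\item At each order in $x^2$, the real-time stress-tensor series converges for $|t|<\beta/[2\sin(\pi/d)]$. It is analytic within distance $\beta/2$ of the positive real axis and decays exponentially along it (Theorem \ref{T1}).

\item Every double-trace coefficient is an explicit integral of these functions (Theorem \ref{T2}). For example, let $d=4$ and let $g_T$ be the stress-tensor sector at $x=0$, identity included, continued along the real axis. The coefficient of $\phi^2$ is
\begin{equation}\label{headline}
a_{\phi^2}=\frac{2\sin\pi\Dp}{\beta}\;\FP_0^\infty dt\;g_T(t)\coth\frac{\pi t}{\beta}\,,
\end{equation}
where FP is the Hadamard finite part at $t=0$.

\item The Borel sums of \cite{BGP2,BGP3} exist and give exactly the coefficients of all $\tau$-dependent double-trace terms. The Taylor coefficients of $c(x)$ are time integrals of the continued stress-tensor sector (Theorem \ref{T3}).

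\item Every double-trace coefficient is the sum of an absolutely convergent series whose $N$-th partial sum is linear in the coefficients of operators with at most $N$ stress tensors. The error falls at least as a power of $N$ (Theorem \ref{T4}).
\end{itemize}

These statements concern the exact holographic data, and their proofs use no numerical input. The mechanism behind the analyticity is causality. The response at time $t$ sees only the part of the geometry from which a signal can return by that time, and this part depends analytically on the black hole mass. Scale invariance then turns analyticity in the mass into analyticity in $t$.

Section \ref{S2} studies the stress-tensor sector in real time. Section \ref{S3} derives the double-trace coefficients, compares them with the Borel solution and constructs the convergent series. Section \ref{S4} discusses what remains open. Appendix \ref{A} proves the estimates for the radial equation on which the main text relies.

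\section{Stress-tensor sector in real time}\label{S2}

The first subsection defines the correlator and states the result of this section. The second lists three properties of the radial equation. The last two use them to prove analyticity and late-time decay.

\subsection{Thermal two-point functions}

We take $d\geq3$ and put the horizon at $z=1$,
\begin{equation}
ds^2=\frac1{z^2}\Big(\frac{dz^2}{f}+f\,d\tau^2+d\vec x^{\,2}\Big),\qquad f=1-z^d,\qquad \beta=\frac{4\pi}{d}\,.
\end{equation}
We write $\nu=\Dp-d/2$ and assume throughout that
\begin{equation}\label{assume}
\Dp>\frac d2-1\,,\qquad \Dp-\frac{dn}{2}\notin\mathbb Z\quad\text{for all }n\in\mathbb Z\,.
\end{equation}
For even $d$ this allows every non-integer $\Dp$ above the unitarity bound, including the half-integer values of \cite{BGP1,BGP2,BGP3}. For odd $d$ it requires $2\Dp\notin\mathbb Z$.

\paragraph{Holographic correlator} A mode of Euclidean frequency $p$ and spatial momentum $k$ obeys
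\begin{equation}\label{radial}
z^{d-1}\partial_z\big(z^{1-d}f\,\partial_z\Phi\big)=\Big(\frac{p^2}{f}+k^2+\frac{\Dp(\Dp-d)}{z^2}\Big)\Phi\,.
\end{equation}
The \emph{horizon solution} is $\Phi=f^{p/d}(1+O(f))$. Near the boundary it takes the form
\begin{equation}
\Phi=A\,z^{d-\Dp}(1+\dots)+B\,z^{\Dp}(1+\dots)\,,
\end{equation}
where the dots are power series in $z^2$ and $z^d$. The coefficients $A,B$ are holomorphic in $k$, and in $p$ away from $p=-d/2,-d,\dots$. With $p_l=2\pi l/\beta$, the correlator is
\begin{equation}\label{defg}
g_\beta(\tau,\vec x)=\frac1\beta\sum_{l\in\mathbb Z}\int\!\frac{d^{d-1}k}{(2\pi)^{d-1}}\,e^{ip_l\tau+i\vec k\cdot\vec x}\,G(|p_l|,k)\,,\qquad
G=\frac{\pi^{d/2}\,\Gamma(\nu)}{\Gamma(\Dp)}\,\frac BA\,.
\end{equation}
In empty AdS, $G$ reduces to the Fourier transform of $(\tau^2+x^2)^{-\Dp}$,
\begin{equation}\label{vac}
G_0=\mathcal C\lambda^{2\nu},\qquad \lambda=\sqrt{p^2+k^2}\,,\qquad \mathcal C=\frac{\pi^{d/2}\,\Gamma(-\nu)}{4^\nu\,\Gamma(\Dp)}\,.
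\end{equation}

\paragraph{Conformal block decomposition} Let $g_j(\tau)$ be the coefficient of $x^{2j}$ in the Taylor expansion of $g_\beta$, for $0<\tau<\beta$. We fix $j$ from now on. The OPE takes the form
\begin{equation}\label{OPE}
g_j(\tau)=\sum_{n\geq0}\Lambda_{n,j}\,\tau^{-2\Delta_n}+\sum_{m\geq0}a_{m,j}\,\tau^{2m},\qquad \Delta_n\equiv\Dp+j-\frac{dn}2\,.
\end{equation}
We will derive this expansion rather than assume it. The first sum is the stress-tensor sector, whose coefficients can be computed as in \cite{FH,BGP2}. The second is the double-trace sector. By \eqref{assume} no $\Delta_n$ is an integer, so the two do not mix.

The coefficients $b_{n,\ell}$ of the individual operators $[\phi\phi]_{n,\ell}$ follow from a finite change of basis in each degree,
\begin{equation}
\sum_{m,j}a_{m,j}\,\tau^{2m}x^{2j}=\sum_{n,\ell}b_{n,\ell}\,(\tau^2+x^2)^{n+\frac\ell2}\,C_\ell^{(\frac{d-2}2)}\Big(\frac{\tau}{\sqrt{\tau^2+x^2}}\Big)\,.
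\end{equation}
The first few are
\begin{equation}
b_{0,0}=a_{0,0}=a_{\phi^2}\,,\qquad b_{1,0}=\frac{a_{1,0}+(d-1)a_{0,1}}{d}\,,\qquad b_{0,2}=\frac{2(a_{1,0}-a_{0,1})}{d(d-2)}\,.
\end{equation}

\paragraph{Real time} A term $\tau^{-2D}$ in the Euclidean correlator contributes $2\sin(\pi D)\,t^{-2D}$ to the retarded one. We therefore introduce the series, at this stage formal,
\begin{equation}\label{defR}
R_j(t)=t^{-2\Delta_0}F_j(t)\,,\qquad F_j(t)=\sum_{n\geq0}2\sin(\pi\Delta_n)\,\Lambda_{n,j}\,t^{dn}\,.
\end{equation}
Let $X$ be the set of points in the $t$-plane at distance less than $\beta/2$ from one of the $d$ rays $t^d\geq0$. It is star-shaped, and it contains the disc of radius
\begin{equation}
t_c=\frac{\beta}{2\sin(\pi/d)}\,.
\end{equation}
For $d=4$ it is an infinite cross, whose inner corners $(\pm1\pm i)\beta/2$ are the bouncing singularities of \cite{CLPV}.

\begin{theorem}\label{T1}
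The series $F_j$ converges for $|t|<t_c$ and extends holomorphically to $X$. There are $\sigma,\delta>0$ such that it also extends to the sector $|\arg t|\leq\delta$, where $F_j(t)=O(e^{-\sigma\Re t})$.
\end{theorem}

\subsection{Properties of the radial equation}\label{SSprop}

We use the variables
\begin{equation}
\kappa=\frac kp\,,\qquad \gamma=\sqrt{1+\kappa^2}\,,\qquad \lambda=\gamma p\,,\qquad u=\frac{k^2}{\lambda^2}\,.
\end{equation}
Appendix \ref{A} shows that there are polynomials $e_n(u)$ of degree at most $n$, with $e_0=1$, and constants $P,r,\delta_0>0$ with the following properties.

\paragraph{(P1) Absence of poles} $A(p,k)\neq0$ for $\Re p\geq0$ and $k\geq0$.

\paragraph{(P2) Laplace representation} For $\kappa\geq0$ and $p>P$,
\begin{equation}\label{P2}
\frac{G}{G_0}(p,\kappa p)=p^2\!\int_0^\infty\! dt\,e^{-pt}\,t\,E(t;\kappa)\,,\qquad
E(t;\kappa)=\sum_{n\geq0}\frac{e_n(u)}{(dn+1)!}\Big(\frac t\gamma\Big)^{dn}.
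\end{equation}
The series converges to a bounded function for $|t|<2r\gamma$. It extends holomorphically to $X$, continuously in $\kappa$. For each $0<\theta<1$ it obeys $|E|\leq C_\theta\, e^{P_\theta|t|}$ on $\theta X$. All bounds are independent of $\kappa$.

\paragraph{(P3) Large momenta} For every $N$,
\begin{equation}\label{P3}
G=\sum_{n<N}G_n+O\big(|\lambda|^{2\nu-dN}\big)\,,\qquad G_n=\mathcal C\,\lambda^{2\nu-dn}e_n(u)\,.
\end{equation}
This holds uniformly, with $A\neq0$, in each of the following regions:
\begin{enumerate}
\item[(i)] $p$ in a compact subset of $\Re p>-d/2$, with $k$ real and sufficiently large;
\item[(ii)] $p\geq P$ and $|\arg\kappa|\leq\pi/4$;
\item[(iii)] $|p|\geq P$, $-\delta_0\leq\arg p\leq\pi/2+\delta_0$ and $\arg\kappa=-\pi/4$, as well as the complex conjugate region.
\end{enumerate}

Since $u=1-p^2/\lambda^2$, each $G_n$ is a finite combination of terms $p^{2a}T_D$, with integer $0\leq a\leq n$ and $D=\Dp-dn/2-a$. Here
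\begin{equation}
T_D=\frac{\pi^{d/2}\,2^{d-2D}\,\Gamma(d/2-D)}{\Gamma(D)}\,\lambda^{2D-d}
\end{equation}
is the Fourier transform of $(\tau^2+x^2)^{-D}$, and its prefactor is finite and nonzero by \eqref{assume}. Thus $G_n$ is the Fourier transform of a function homogeneous of degree $dn-2\Dp$. We define $\Lambda_{n,j}|\tau|^{-2\Delta_n}$ to be the coefficient of $x^{2j}$ in this function. Theorem \ref{T2} will confirm that these are the numbers appearing in \eqref{OPE}.

\subsection{Integral over spatial momenta}

After the angular integration, the coefficient of $x^{2j}$ in \eqref{defg} involves the measure
\begin{equation}
dm_j(k)=\frac{2\,(-1/4)^j}{(4\pi)^{\frac{d-1}2}\,j!\,\Gamma(j+\frac{d-1}2)}\;k^{d-2+2j}\,dk\,.
\end{equation}
At fixed $p$ and large $k$, \eqref{P3} can be re-expanded as $G\sim\sum_\alpha\varpi_\alpha(p^2)k^\alpha$, where the $\varpi_\alpha$ are polynomials. We remove the finitely many non-integrable terms and set
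\begin{equation}\label{defh}
h_j(p)=\int_0^\infty dm_j(k)\Big(G(p,k)-\Theta(k-1)\sum_{\alpha\geq1-d-2j}\varpi_\alpha(p^2)\,k^\alpha\Big)\,.
\end{equation}
This function is holomorphic in a neighborhood of the closed half-plane $\Re p\geq0$. Indeed, (P3)(i) controls large $k$, while for $k$ in a bounded interval (P1) and compactness keep the zeros of $A$ away.

We write $\simeq$ for equality up to an even polynomial in $p$. The symbol $\FP_0^\infty$ denotes the constant term in the expansion of $\int_\epsilon^\infty$ in powers of $\epsilon$ and $\log\epsilon$. Our aim is to show that
\begin{equation}\label{Laplace}
h_j(p)\simeq\FP_0^\infty dt\,e^{-pt}R_j(t)\qquad\text{for all }p\geq0\,.
\end{equation}
Choose $N$ with $dN>2\Delta_0$. For $p>0$ we split $h_j=\sum_{n<N}h_{n,j}+h^{(N)}$. Here $h_{n,j}$ is \eqref{defh} applied to $G_n$, and $h^{(N)}$ is the convergent integral of $G-\sum_{n<N}G_n$.

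\paragraph{Single terms} For sufficiently negative $D$, the beta integral and the duplication formula give
\begin{equation}\label{beta}
\int_0^\infty dm_j\,T_D=\binom{-D}{j}\,2\sin\pi(D+j)\;\Gamma(1-2D-2j)\,p^{2D+2j-1}\,.
\end{equation}
The coefficient of $x^{2j}$ in $(\tau^2+x^2)^{-D}$ is $\binom{-D}{j}|\tau|^{-2D-2j}$. So \eqref{beta} is obtained from it by the replacement $|\tau|^{-2D'}\to2\sin(\pi D')\,t^{-2D'}$, followed by a Laplace transform. The replacement turns $-\partial_\tau^2$ into $\partial_t^2$, so the same rule applies to $p^{2a}T_D$.

We now continue in $D$. The subtractions in \eqref{defh} change the result only by even polynomials. At half-integer $D$, the poles of the gamma function in \eqref{beta} have residues that are also even polynomials. Hence
\begin{equation}\label{single}
h_{n,j}(p)\simeq2\sin(\pi\Delta_n)\,\Lambda_{n,j}\;\FP_0^\infty dt\,e^{-pt}\,t^{-2\Delta_n}\,,
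\end{equation}
with exact equality when $\Delta_n<0$.

\paragraph{Remainder} We integrate at fixed $\kappa=k/p$, as in the Cagniard--de Hoop method \cite{dH}. Let $E_N$ be $E$ with its first $N$ terms removed. Treating $|t|\leq r\gamma$ and $|t|\geq r\gamma$ separately, (P2) gives
\begin{equation}
|E_N(t;\kappa)|\leq C\,|t/\gamma|^{dN}e^{P_\theta|t|}\,,\qquad t\in\theta X\,.
\end{equation}
The factor $\gamma^{-dN}$ makes the $\kappa$ integral converge. For large $p$ we may therefore exchange the integrals,
\begin{equation}\label{hN}
h^{(N)}(p)=p^{2\Delta_0+1}\!\int_0^\infty\! dt\,e^{-pt}\,tH(t)\,,\qquad
H(t)=\mathcal C\!\int_0^\infty\! dm_j(\kappa)\,\gamma^{2\nu}E_N(t;\kappa)\,.
\end{equation}
The function $H$ is holomorphic on $X$, is $O(t^{dN})$ at the origin and grows at most exponentially on each $\theta X$.

The power of $p$ in \eqref{hN} acts as a fractional derivative. For an integer $L>2\Delta_0+1$, put
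\begin{equation}
R^{(N)}(t)=\partial_t^L\Big[\frac{t^{L-2\Delta_0}}{\Gamma(L-2\Delta_0-1)}\int_0^1dv\,(1-v)^{L-2\Delta_0-2}\,v\,H(vt)\Big]\,.
\end{equation}
The bracket and its first $L-1$ derivatives vanish at $t=0$, so $h^{(N)}$ is the Laplace transform of $R^{(N)}$. Because $X$ is star-shaped, $t^{2\Delta_0}R^{(N)}$ is holomorphic on $X$. It is $O(t^{dN})$ at the origin.

We conclude that \eqref{Laplace} holds for large $p$, with
\begin{equation}\label{RN}
R_j(t)=\sum_{n<N}2\sin(\pi\Delta_n)\,\Lambda_{n,j}\,t^{-2\Delta_n}+R^{(N)}(t)\,.
\end{equation}
By \eqref{single} and uniqueness of the Laplace transform, the right-hand side does not depend on $N$. Therefore $t^{2\Delta_0}R_j$ is a holomorphic function on $X$ with Taylor series \eqref{defR}. This proves the first part of Theorem \ref{T1}.

\subsection{Late times}

For real $p\geq P$, (P3)(ii) lets us rotate the $\kappa$ contour in the integral of $G-\sum_{n<N}G_n$ to $\arg\kappa=\mp\pi/4$. By (P3)(iii), the rotated integrals continue $h_j$ holomorphically, with polynomial growth, to $|p|>P$, $|\arg p|<\pi/2+\delta_0$. We already know that $h_j$ is holomorphic near the compact set $\{\Re p\geq0,\ |p|\leq2P\}$. It is therefore holomorphic and polynomially bounded in a sector
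\begin{equation}
\Sigma=\big\{\,|\arg(p+2\sigma)|\leq\pi/2+2\delta\,\big\}
\end{equation}
for some small $\sigma,\delta>0$.

To invert \eqref{Laplace}, divide it by $(p+3\sigma)^L$ with $L$ large. The inversion integral then converges absolutely, and for $t>0$ its contour can be bent onto $\partial\Sigma$. We undo the division by applying $(\partial_t+3\sigma)^L$. The polynomial ambiguity integrates to zero, and we obtain
\begin{equation}
R_j(t)=\frac1{2\pi i}\int_{\partial\Sigma}dp\;e^{pt}\,h_j(p)\,,\qquad t>0\,.
\end{equation}
For $|\arg t|\leq\delta$ and $p\in\partial\Sigma$ we have
\begin{equation}
\Re(pt)\leq-2\sigma\Re t-|p+2\sigma|\,|t|\sin\delta\,.
\end{equation}
The integral thus continues $R_j$ to this sector, where it is $O(e^{-2\sigma\Re t})$ for $|t|\geq1$. This completes the proof of Theorem \ref{T1}.

Both sides of \eqref{Laplace} are now known to be analytic for $\Re p>-\sigma$, so the identity extends from large $p$ to all $p\geq0$. Its validity at $p=0$ is what will fix the zero Matsubara mode.

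\section{Double-trace coefficients}\label{S3}

We first perform the Matsubara sum and read off the double-trace coefficients. The next two subsections review the Borel solution of the KMS sum rules and compare it with the exact answer. We then construct convergent series, and finish with examples that can be done in closed form.

\subsection{Sum over Matsubara modes}

The relevant kernel is
\begin{equation}\label{K}
K(t,\tau)=\frac1\beta\sum_{l\in\mathbb Z}e^{-|p_l|t+ip_l\tau}=\frac1{2\beta}\Big(\coth\frac{\pi(t+i\tau)}\beta+\coth\frac{\pi(t-i\tau)}\beta\Big)\,.
\end{equation}
Its Taylor coefficients in $\tau^2$ are
\begin{equation}
K_m(t)=\frac{(-1)^m}{\beta\,(2m)!}\,\partial_t^{2m}\coth\frac{\pi t}\beta\,.
\end{equation}

\begin{theorem}\label{T2}
For every $j\geq0$ and $0<\tau<\beta$,
\begin{equation}\label{disp}
g_j(\tau)=\FP_0^\infty dt\,R_j(t)\,K(t,\tau)\,.
\end{equation}
The expansion \eqref{OPE} converges to $g_j$ for $0<\tau<\min(t_c,\beta)$, with
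\begin{equation}\label{main}
a_{m,j}=\FP_0^\infty dt\,R_j(t)\,K_m(t)\qquad\text{for all }m\geq0\,.
\end{equation}
\end{theorem}

Equation \eqref{disp} has the form of the usual relation between Euclidean and retarded correlators, cf.\ \cite{BBMMP1,AIKW}. The new content is that it holds with no additive constant, and that $R_j$ is at all times the analytic continuation of the stress-tensor series. For $d=4$ we have $R_0=2\sin(\pi\Dp)\,g_T$, which gives \eqref{headline}.

\begin{proof}
Let $\psi$ be a smooth function on the thermal circle that vanishes near $\tau=0$, and let $\psi_l=\int_0^\beta d\tau\,\psi\,e^{ip_l\tau}$. These numbers decay faster than any power of $l$, and $\sum_l\psi_l\,p_l^{2a}=0$ for all integers $a\geq0$. Even polynomials in $p$ therefore drop out of the smeared Matsubara sum.

For $p\geq0$ and $k\geq1$, the error made by keeping only the terms with $\alpha>-N$ in $G\sim\sum\varpi_\alpha k^\alpha$ is at most $C(1+p)^{N'}k^{-N}$, for some $N'$. For $k\geq2p$ this follows by expanding \eqref{P3} in $p^2/k^2$. For $k\leq2p$ it follows from the polynomial boundedness of $G$. Hence $\sum_l\psi_l\,G(|p_l|,k)$ decays faster than any power of $k$. The smeared correlator is thus smooth in $\vec x$, and
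\begin{equation}
\int_0^\beta d\tau\,\psi\,g_j=\frac1\beta\sum_l\psi_l\,h_j(|p_l|)=\FP_0^\infty dt\,R_j(t)\,\frac1\beta\sum_l\psi_l\,e^{-|p_l|t}\,.
\end{equation}
In the second step we used \eqref{Laplace}, including the case $l=0$. The sum commutes with the finite-part integral because it converges uniformly on $t\geq0$ with all its derivatives, and $R_j$ is integrable at infinity. Since $K$ is smooth for $t\geq0$ and $\tau$ in the support of $\psi$, this proves \eqref{disp}.

To expand in $\tau$, split the integral at a point $T$ with $\tau<T<\min(t_c,\beta)$. For $t\geq T$ the kernel can be expanded in $\tau^2$ directly. For $t\leq T$ the same is true of $K-t/[\pi(t^2+\tau^2)]$, which is analytic for $|\tau|<\beta$. In the remaining piece we insert the series \eqref{defR} and use
\begin{equation}\label{elem}
\FP_0^T\frac{dt}\pi\,\frac{t^{1-2D}}{t^2+\tau^2}=\frac{\tau^{-2D}}{2\sin\pi D}+\sum_{m\geq0}(-\tau^2)^m\;\FP_0^T\frac{dt}{\pi}\,t^{-2D-2m-1}\,.
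\end{equation}
For $0<D<1$ this follows by writing $\int_0^T=\int_0^\infty-\int_T^\infty$, and it extends analytically to all $D\notin\mathbb Z$. The resulting double sum converges absolutely, since $\tau<T<t_c$ and the $\Delta_n$ stay a fixed distance from the integers. The first term of \eqref{elem} gives $\sum_n\Lambda_{n,j}\tau^{-2\Delta_n}$. All other terms are even powers of $\tau$, and their coefficients add up to \eqref{main}.
\end{proof}

The kernel \eqref{K} is invariant under $\tau\to\beta-\tau$. For real $t$ it is analytic in the strip $0<\Re\tau<\beta$ and tends to zero as $\Im\tau\to\infty$. So \eqref{disp} is manifestly KMS-invariant, has no bouncing singularities and vanishes at late times.

\subsection{Review: Borel solution of the KMS sum rules}

In \cite{BGP1,BGP2,BGP3} the KMS condition is solved separately for each term of the stress-tensor sector. The $n$-th term contributes the double-trace coefficient of a generalized free field (GFF) of dimension $\Delta_n$,
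\begin{equation}\label{an}
a^{(n)}_{m,j}=2\Lambda_{n,j}\,\frac{(2\Delta_n)_{2m}}{(2m)!}\,\frac{\zeta(2\Delta_n+2m)}{\beta^{2\Delta_n+2m}}\,.
\end{equation}
For $m\geq1$, a pole of the zeta function is canceled by a zero of the Pochhammer symbol, and the limit is understood. For $m=0$, \eqref{an} is infinite if $\Delta_n=1/2$. The sum over $n$ is assigned the value
\begin{equation}\label{Borel}
a^{\rm B}_{m,j}=\int_0^\infty dv\,e^{-v}\,\mathcal B_{m,j}(v)\,,\qquad \mathcal B_{m,j}(v)=\sum_{n\geq0}\frac{a^{(n)}_{m,j}}{(dn)!}\,v^{dn}\,.
\end{equation}
In \cite{BGP2,BGP3} this is evaluated for $d=4$ by replacing $\mathcal B_{m,j}$ with a Pad\'e approximant. The function $c(x)=\sum_jc_j\,x^{2j}$ of \cite{BGP3} has coefficients $c_j=a_{0,j}-a^{\rm B}_{0,j}$.

\subsection{Borel summability and the zero mode}

\begin{theorem}\label{T3}
Let $m\geq1$, or let $m=0$ and $\Delta_n\neq1/2$ for all $n$. Then $\mathcal B_{m,j}$ converges near the origin and extends holomorphically to $(2\pi/\beta)X$, and the integral \eqref{Borel} converges absolutely. Moreover,
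\begin{equation}\label{cj}
a_{m,j}=a^{\rm B}_{m,j}\quad(m\geq1)\,,\qquad\qquad c_j=\frac1\beta\;\FP_0^\infty dt\,R_j(t)\,.
\end{equation}
\end{theorem}

\begin{proof}
Remove the zero mode from the kernel,
\begin{equation}
\widetilde K_m(t)=K_m(t)-\frac{\delta_{m0}}\beta=\mathcal N_m\sum_{l\geq1}p_l^{2m}e^{-p_lt}\,,\qquad \mathcal N_m=\frac{2(-1)^m}{\beta\,(2m)!}\,.
\end{equation}
For $\Delta_n<-m$, the functional equation of the zeta function turns \eqref{an} into
\begin{align}
a^{(n)}_{m,j}&=2\sin(\pi\Delta_n)\,\Lambda_{n,j}\,\Gamma(1-2\Delta_n)\,\mathcal N_m\sum_{l\geq1}p_l^{2m+2\Delta_n-1}\label{an1}\\
&=2\sin(\pi\Delta_n)\,\Lambda_{n,j}\;\FP_0^\infty dt\,t^{-2\Delta_n}\widetilde K_m(t)\,.\label{an2}
\end{align}
The second form holds for all $n$ by analytic continuation in $\Delta_n$. No logarithm arises, because the small-$t$ expansion of $\widetilde K_m$ contains only odd powers apart from the constant $-\delta_{m0}/\beta$.

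Choose $dN>2\Delta_0+2m$, take $R^{(N)}$ from \eqref{RN} and define
\begin{equation}
J(t)=\frac1{\Gamma(2\Delta_0)}\int_0^tdt'\,(t-t')^{2\Delta_0-1}R^{(N)}(t')\,.
\end{equation}
This function is holomorphic on $X$, with Taylor series
\begin{equation}
J(t)=\sum_{n\geq N}2\sin(\pi\Delta_n)\,\Lambda_{n,j}\,\Gamma(1-2\Delta_n)\,\frac{t^{dn}}{(dn)!}\,.
\end{equation}
Theorem \ref{T1} gives $|R^{(N)}|\leq Ct^{dN-2\Delta_0}$ for all $t>0$, and hence $|J|\leq Ct^{dN}$. By \eqref{an1}, the terms of $\mathcal B_{m,j}$ with $n\geq N$ add up to
\begin{equation}
\mathcal N_m\sum_{l\geq1}p_l^{2m+2\Delta_0-1}\,J(v/p_l)\,.
\end{equation}
This sum converges locally uniformly on $p_1X$ and is $O(v^{dN})$ on the positive axis. It may therefore be integrated term by term, using
\begin{equation}
\int_0^\infty dv\,e^{-v}J(v/p)=p^{1-2\Delta_0}\int_0^\infty dt\,e^{-pt}R^{(N)}(t)\,.
\end{equation}
The result is $\int_0^\infty dt\,R^{(N)}\widetilde K_m$. Adding the terms with $n<N$ in the form \eqref{an2} gives $a^{\rm B}_{m,j}=\FP_0^\infty dt\,R_j\widetilde K_m$. Comparison with \eqref{main} proves \eqref{cj}.
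\end{proof}

If some $\Delta_n$ equals $1/2$, the separation of $a_{0,j}$ into $a^{\rm B}_{0,j}$ and $c_j$ is singular, as observed in \cite{BGP3}. Formula \eqref{main} remains valid in that case without modification.

\subsection{Convergent series}

The integrals \eqref{main} extend beyond the disc $|t|<t_c$, so the series \eqref{defR} cannot be integrated term by term. Theorem \ref{T1} shows how to choose a better variable, in the spirit of the radial coordinate for conformal blocks \cite{HR}. Fix any $0<\theta<1$ and define $\rho$ by
\begin{equation}\label{rho}
t=2\theta\int_0^z\frac{dz'}{1-z'^d}\,,\qquad z^d=\frac{4\rho}{(1+\rho)^2}\,.
\end{equation}
For $\theta=1$, the point $z$ would be the greatest depth from which a light signal returns by time $t$. Appendix \ref{AP2} shows that the first relation maps the domain $z^d\notin[1,\infty)$ conformally onto $\theta X$. Since $F_j$ depends only on $t^d$, it is holomorphic in the unit $\rho$-disc,
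\begin{equation}
F_j=\sum_{n\geq0}\widehat\Lambda_{n,j}\,\rho^n\,.
\end{equation}
The interval $0<\rho<1$ covers all positive times. Because $t^d=4(2\theta)^d\rho+O(\rho^2)$, each $\widehat\Lambda_{n,j}$ is a finite linear combination of $\Lambda_{0,j},\dots,\Lambda_{n,j}$.

\begin{theorem}\label{T4}
For all $m,j\geq0$,
\begin{equation}\label{series}
a_{m,j}=\sum_{n\geq0}\widehat\Lambda_{n,j}\,I_n\,,\qquad I_n=\FP_0^\infty dt\;t^{-2\Delta_0}\,\rho(t)^n\,K_m(t)\,.
\end{equation}
The series converges absolutely, and the terms with $n>N$ sum to $O(N^{-\alpha})$ for some $\alpha>0$.
\end{theorem}

\begin{proof}
From \eqref{rho},
\begin{equation}
\frac{dt}{d\rho}=\frac{2\theta\,4^{1/d}}{d}\,\frac{\rho^{1/d-1}(1+\rho)^{1-2/d}}{1-\rho}\,,
\end{equation}
so $t=-(4\theta/d)\log(1-\rho)+O(1)$ near $\rho=1$. The closure of $\theta X$ lies in $X$, and its arm along the positive axis eventually enters the sector of Theorem \ref{T1}. Hence $F_j'(t)$ is bounded on $\theta X$ and decays exponentially along the arms. It follows that $|dF_j/d\rho|\leq C|1-\rho|^{\alpha'-1}$ throughout the disc, for some $\alpha'>0$.

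Thus $dF_j/d\rho$ lies in the Hardy space $H^s$ for some $1<s\leq2$. By the Hausdorff--Young inequality, the sequence $n\widehat\Lambda_{n,j}$ lies in $\ell^{s/(s-1)}$. H\"older's inequality then gives
\begin{equation}
\sum_{n>N}|\widehat\Lambda_{n,j}|\leq C\Big(\sum_{n>N}n^{-s}\Big)^{1/s}=O\big(N^{-(1-1/s)}\big)\,.
\end{equation}
Take $dn_0>2\Delta_0+2m$. For $n\geq n_0$ the integrand of $I_n$ is dominated by $t^{-2\Delta_0}\rho^{n_0}|K_m|$, which is integrable because $2\Delta_0>1$. So the $I_n$ are bounded, and \eqref{main} can be integrated term by term.
\end{proof}

The numbers $I_n$ contain no OPE data. Equation \eqref{series} therefore provides the kind of refinement sought in \cite{BGP1}: exact multi-stress-tensor coefficients are included one at a time, and the result converges to the holographic value.

\subsection{Reproducing GFF and the asymptotic model}

As checks of the signs and of the constant term, we apply \eqref{disp} and \eqref{main} to three inputs for which the answer is known. These lie outside the hypotheses of the theorems, but the integrals exist. We set $\beta=1$ and $j=0$.

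\paragraph{Generalized free field} Here $R_0=2\sin(\pi\Dp)\,t^{-2\Dp}$. Its finite-part integral vanishes, so \eqref{an2} gives the GFF coefficients, including $a_{\phi^2}=2\zeta(2\Dp)$.

\paragraph{Two dimensions} The correlator $(\pi/\sin\pi\tau)^{2\Dp}$ has no double-trace terms, and $R_0=2\sin(\pi\Dp)(\pi/\sinh\pi t)^{2\Dp}$. The product $R_0\coth\pi t$ is a multiple of $\partial_t(\sinh\pi t)^{-2\Dp}$. Its finite-part integral is zero, so $a_{\phi^2}=0$ as required.

\paragraph{Asymptotic model} For $d=4$ and $\Dp=3/2$, the model of \cite{BGP1} has
\begin{equation}
R_0=-2\Big(\frac1{t^3}+\frac{\mathcal A\,t}{1+4t^4}\Big)\,,\qquad\mathcal A=\frac{384\sqrt\pi\,\alpha_0}{175}\,,
\end{equation}
where $\alpha_0$ is the normalization constant used there. The second term contributes
\begin{equation}
-\mathcal A\int_{-\infty}^\infty dt\,\frac{t\coth\pi(t-i\tau)}{1+4t^4}
\end{equation}
to \eqref{disp}. Closing the contour in the upper half-plane, we find
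\begin{equation}
g_0(\tau)=g^{\rm GFF}_{3/2}(\tau)+\frac{\mathcal A}2\Big(\frac1{1-2\tau+2\tau^2}-\frac{\pi\sinh\pi}{\cosh\pi+\cos2\pi\tau}\Big)\,.
\end{equation}
This is the correlator of \cite{BGP1}, including its additive constant. The poles of the kernel produce the sum over images, and the poles at $t=(\pm1+i)/2$ produce the term that cancels the bouncing singularities.

\section{Discussion}\label{S4}

We have shown that the multi-stress-tensor coefficients of the planar black hole determine every double-trace coefficient through the linear formulas \eqref{main} and \eqref{series}. This is consistent with the freedom to add a function of $x$ to any solution of the KMS condition. The holographic correlator has the further property \eqref{Laplace}: after integration over momenta, its zero mode is the value at $p=0$ of the analytic function that gives all other modes.

One consequence can be tested with existing data. For $d=4$, $\Dp=3/2$ and $\beta=1$, equation \eqref{cj} reads
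\begin{equation}
c_0=-2\int_0^\infty dt\,\Big(g_T(t)-\frac1{t^3}\Big)\,.
\end{equation}
The left-hand side was computed in \cite{BGP3} from Heun functions, with the result $-0.02357608208468\,\pi^3$. We have not evaluated the right-hand side numerically.

Some questions remain open. We proved that the radius of convergence is at least $t_c$. Equality is expected from the bouncing singularity \cite{CLPV,ACCM}, but we have not proved it. The constants $\sigma$ and $\alpha$ are not determined explicitly, so we make no claim that \eqref{series} is faster in practice than the Pad\'e--Borel method. Theorem \ref{T3} concerns the exact Borel transform and does not address the convergence of its Pad\'e approximants. Finally, we worked order by order in $x^2$. This suffices for all OPE coefficients, but it does not describe the region near the light cone.

It would be useful to include the dimensions excluded by \eqref{assume}, where the two sectors mix and logarithms appear \cite{BBMMP2}. The argument for analyticity uses mainly scaling and the analyticity of the metric, so we expect a version of it to apply to charged and higher-derivative black branes. For spherical black holes, null geodesics return to the boundary in real time, and Theorem \ref{T1} should not be expected to hold in its present form.

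\appendix

\section{Estimates for the Klein--Gordon equation}\label{A}

This appendix proves (P1)--(P3). We use Liouville--Green estimates of a standard type \cite{Olver}. Lemma \ref{L3} is a version of the Laplace representation and locality of Weyl functions \cite{Simon,GS}; for locality with Bessel-type potentials see \cite{KST}. We give proofs because we need complex potentials and uniform constants.

\subsection{Absence of poles}

Suppose that $A=0$ for some $k\geq0$. If $p=i\omega\neq0$, equation \eqref{radial} is real and $\Phi$ is a multiple of a real solution. The conserved flux $\Im(z^{1-d}f\,\bar\Phi\,\partial_z\Phi)$ then vanishes. At the horizon it equals $-\omega$, which is a contradiction.

Now let $\Re p>0$ or $p=0$. The function
\begin{equation}
\Phi_0=z^{\Dp}\,{}_2F_1\Big(\frac\Dp d,\frac\Dp d;\frac{2\Dp}d;z^d\Big)
\end{equation}
is a positive solution of \eqref{radial} with $p=k=0$, and it diverges logarithmically at the horizon. Put $\Psi=\Phi/\Phi_0$. Multiplying the equation for $\Psi$ by $\bar\Psi$ and integrating by parts gives
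\begin{equation}
\int_0^1dz\,z^{1-d}\,\Phi_0^2\Big(f|\Psi'|^2+k^2|\Psi|^2+\frac{p^2}f|\Psi|^2\Big)=0\,.
\end{equation}
The boundary term at $z=0$ is $O(z^{2\nu+2})$, which vanishes since $\nu>-1$. At the horizon it is $O(f^{2\Re p/d})$ if $\Re p>0$, and $O(1/|\log f|)$ if $p=0$.

For $\Re p>0$ the identity forces $p^2\leq0$, which is impossible. For $p=0$ it forces $\Psi$ to be constant. But $\Psi\to0$ at the horizon, so $\Phi$ would vanish identically. This proves (P1).

\subsection{Normal form}

Introduce
\begin{equation}
y=\int_0^z\frac{dz}f\,,\qquad q=1+\kappa^2f\,,\qquad S=\int_0^y\!\sqrt q\,dy\,,\qquad\chi=z^{\frac{1-d}2}q^{\frac14}\,\Phi\,.
\end{equation}
Equation \eqref{radial} becomes
\begin{equation}\label{normal}
\partial_S^2\chi=(p^2+U)\chi\,,\qquad U=\frac{\mathcal P(f,\eta)}{z^2q}\,,\qquad\eta=\frac{\kappa^2f}q\,.
\end{equation}
With $Y=\frac{d-1}2f+\frac d4(1-f)\eta$, the polynomial $\mathcal P$ is
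\begin{align}
\mathcal P={}&\Dp(\Dp-d)f+Y^2+fY-\tfrac d2(1-f)\,\eta\,Y\nonumber\\
&+d(1-f)\big(f\partial_f+\eta(1-\eta)\partial_\eta\big)Y\,.
\end{align}
In particular, $U$ is bounded wherever $f$, $\eta$ and $1/(z^2q)$ are bounded.

Near the boundary we use $p^2q=\lambda^2(1-uz^d)$ and embed the problem in a family, replacing $f$ by $1-\mu z^d$ and $1-uz^d$ by $1-\mu'z^d$. The same transformation gives
\begin{equation}\label{family}
\partial_s^2\chi=(\lambda^2+\widehat U)\chi\,,\qquad\widehat U=\frac{\nu^2-1/4}{s^2}+V(s)\,.
\end{equation}
Here $s^2V$ is a holomorphic function of $(\mu s^d,\mu's^d)$ that vanishes at the origin. The black brane has $(\mu,\mu')=(1,u)$ and $s=S/\gamma$. We fix a small $r>0$ such that $V$ is holomorphic and bounded for $|s|\leq1$ and $(\mu,\mu')$ in the bidisc $\mathbb D=\{|\mu|,|\mu'|\leq r^d\}$.

For any solution $\chi=A\,s^{1/2-\nu}(1+\dots)+B\,s^{1/2+\nu}(1+\dots)$, define
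\begin{equation}
M=\frac{\Gamma(\nu)}{\Gamma(-\nu)}\Big(\frac2\lambda\Big)^{2\nu}\frac BA\,,\qquad w=-1-\frac{\partial_s\chi}{\lambda\chi}=-1-\frac{\partial_S\chi}{p\chi}\,.
\end{equation}
The two Frobenius series are unambiguous by \eqref{assume}, and the change of variable $s=z(1+O(z^d))$ does not mix them. The horizon solution therefore has $M=G/G_0$. It also has $w\to0$ as $\Re y\to\infty$. The substitution $s\to\zeta s$ leaves $M$ and $w$ unchanged, and acts on the parameters as
\begin{equation}\label{scaling}
(\lambda,\mu,\mu')\to(\zeta\lambda,\ \zeta^d\mu,\ \zeta^d\mu')\,.
\end{equation}

\subsection{Three lemmas}

\begin{lemma}\label{L1}
There are $\varepsilon_0,\lambda_0,C>0$ such that the following holds for $(\mu,\mu')\in\mathbb D$, $\Re\lambda\geq0$ and $|\lambda|\geq\lambda_0$. Every solution of \eqref{family} with $|w(1)|\leq\varepsilon_0$ has $A\neq0$ and $|M|\leq2$. Any two such solutions obey
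\begin{equation}
|M_1-M_2|\leq C\,|w_1(1)-w_2(1)|\,e^{-2\Re\lambda}\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi=e^{-\lambda s}b(s)$ with $b(1)=1$. Then
\begin{equation}
b(s)=1+w(1)\,\frac{1-e^{-2\lambda(1-s)}}2+\int_s^1ds'\,\frac{1-e^{-2\lambda(s'-s)}}{2\lambda}\,\widehat U(s')\,b(s')\,.
\end{equation}
The function $b_0=e^{\lambda s}\sqrt{2\lambda s/\pi}\,K_\nu(\lambda s)$, with $K_\nu$ the Bessel function, is bounded for $|\lambda|s\geq1$. It solves the same equation with $V=0$, $w(1)=0$ and upper limit $\infty$. The kernel is bounded by $1/|\lambda|$, and $\int_{1/|\lambda|}^1|\widehat U|\leq C|\lambda|$. By Gr\"onwall's inequality, both $b-b_0$ and $\partial_s(b-b_0)/\lambda$ are $O(\varepsilon_0+1/|\lambda|)$ at $s=1/|\lambda|$.

In the variable $|\lambda|s$, on the disc of radius $2$, \eqref{family} differs from the Bessel equation by a holomorphic term of size $O(|\lambda|^{-2})$. The same bound holds for the difference of the Frobenius solutions at $|\lambda|s=1$. Hence $A$ and $B$ equal their nonzero Bessel values, proportional to $\lambda^{1/2-\nu}$ and $\lambda^{1/2+\nu}$, up to factors $1+O(\varepsilon_0+1/|\lambda|)$. This gives the first claim.

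The second follows by evaluating the Wronskian at $s=0$ and at $s=1$,
\begin{equation}
2\nu\,(A_1B_2-A_2B_1)=\lambda\,\big(w_1(1)-w_2(1)\big)\,e^{-2\lambda}\,,
\end{equation}
and dividing by $A_1A_2\lambda^{2\nu}$.
\end{proof}

\begin{lemma}\label{L2}
Let $0<\varepsilon\leq c\leq1$. Suppose that $\partial_S^2\chi=(p^2+U)\chi$ along an oriented path on which $\Re(p\,dS)\geq c\,|p\,dS|$ and $|U|<c\,\varepsilon|p|^2$. If $|w|\leq\varepsilon$ at the end of the path, or $w\to0$ along an infinite path, then $|w|\leq\varepsilon$ on the whole path.
\end{lemma}

\begin{proof}
The Riccati equation is
\begin{equation}\label{Riccati}
dw=(2w+w^2-U/p^2)\,p\,dS\,.
\end{equation}
Where $|w|=\varepsilon$ it gives $d|w|\geq(2c\varepsilon-\varepsilon^2-|U/p^2|)\,|p\,dS|>0$. So $w$ cannot leave the disc when the path is followed backwards.
\end{proof}

\begin{lemma}[Causality]\label{L3}
Let $U$ be continuous on $0<S\leq L$, where $L=\infty$ is allowed. Suppose that for some $\ell_0\leq L$ the potential $\ell_0^2\,U(\ell_0s)$, $0<s\leq1$, belongs to the family \eqref{family} with parameters in $\mathbb D$, and that $|U|\leq U_0$ for $S\geq\ell_0$. Let $\chi$ be a solution with $w(L)=0$, depending holomorphically on $p$. Then there are $P$ and $C$, depending only on $\ell_0$ and $U_0$, such that $|M|\leq2$ for $\Re p\geq P$. For $\Re p>P$,
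\begin{equation}\label{Q}
M(p)=p^2\!\int_0^\infty\! dt\,e^{-pt}Q(t)\,,\qquad Q(t)=\int_{P-i\infty}^{P+i\infty}\frac{dp}{2\pi i}\,e^{pt}\,\frac{M(p)}{p^2}\,,
\end{equation}
with $|Q(t)|\leq Ce^{Pt}$. If $L$ is replaced by any $\ell<L$, then $Q(t)$ is unchanged for $t\leq2\ell$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L2} with $c=\Re p/|p|$ and $\varepsilon=1/|p|$. It gives $|pw|\leq1$ for $S\geq\ell_0$, as soon as $\Re p>\max(1,U_0)$. Lemma \ref{L1} with $\lambda=\ell_0p$ then bounds $M$, and \eqref{Q} follows by Laplace inversion.

For the last statement we may decrease $\ell_0$ so that $\ell_0\leq\ell$. By \eqref{Riccati}, the two solutions satisfy
\begin{equation}
\partial_S(w_1-w_2)=p\,(2+w_1+w_2)(w_1-w_2)\,.
\end{equation}
Since $|pw_{1,2}|\leq1$, their difference at $\ell_0$ is $O(e^{-2(\ell-\ell_0)\Re p})$. Lemma \ref{L1} gives $M_1-M_2=O(e^{-2\ell\Re p})$. For $t\leq2\ell$, moving the contour in \eqref{Q} to the right shows that $Q_1(t)=Q_2(t)$.
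\end{proof}

\subsection{Laplace representation}\label{AP2}

In this subsection $\kappa\geq0$ and $\Omega=X/2$.

\paragraph{Conformal map} In the variable $z^d$, the function $S$ is a Schwarz--Christoffel integral on the upper half-plane. Its boundary values trace the following sides. The interval $0<z^d<1$ maps to the positive real axis. The interval $1<z^d<1+\kappa^{-2}$ maps to a half-line with $\Im S=\pi/d=\beta/4$, coming in from $+\infty$. The rest of the positive axis maps to a vertical segment going upwards, which is absent for $\kappa=0$. The negative axis maps to a segment of the ray $\arg S=\pi/d$, of finite length because $d>2$.

These sides bound a simple polygon. It contains the region $\{0<\arg S<\pi/d,\ \Im S<\beta/4\}$, and equals it when $\kappa=0$. By reflection, $S$ maps the domain $z^d\notin[1,\infty)$ conformally onto a domain containing $\Omega$, with equality for $\kappa=0$. Consequently $z(S)$ is holomorphic on $\Omega$, the function $f$ avoids $(-\infty,0]$ there, and $U$ is holomorphic on $\Omega\setminus\{0\}$.

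\paragraph{Uniform bound on the potential} The functions $\pi\pm\arg f$ are positive and harmonic on $\Omega$. On the rays $S^d\geq0$ we have $0<f\leq1$. Each point of $\theta\Omega$ is joined to one of these rays by a segment of length less than $\beta/4$, which stays at least $(1-\theta)\beta/4$ away from $\partial\Omega$.

Harnack's inequality along this segment gives $|\arg f|\leq\pi-c_\theta$. The gradient bound for the bounded harmonic function $\arg f$ bounds $\partial_S\log f$, and so gives $|f|\leq C_\theta$. Neither constant depends on $\kappa$. It follows that $|q|\geq c'_\theta(1+\kappa^2|f|)$, so $\eta$ and $1/q$ are bounded. This bounds $U$ where $|z|\geq1/2$.

Where $|z|\leq1/2$ we have $|q|\geq\gamma^2/2$ and $|S|\leq2\gamma|z|$, so that $|z^2q|\geq|S|^2/8$. Altogether,
\begin{equation}\label{Ubound}
|U(S)|\leq U_\theta\qquad\text{for }S\in\theta\Omega,\ |S|\geq r\,,
\end{equation}
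uniformly in $\kappa$.

\paragraph{Continuation in time} For $\zeta\in\Omega$, apply Lemma \ref{L3} to the potential $\zeta^2U(\zeta s)$ on $0<s\leq1$, and call the result $Q_\zeta$. Define
\begin{equation}
E(2\zeta;\kappa)=\tfrac12\,Q_\zeta(2)\,.
\end{equation}
The function $M$ of this problem is holomorphic in $\zeta$ and continuous in $\kappa$, and the constants of Lemma \ref{L3} are locally uniform. By \eqref{Q}, $E$ is holomorphic on $X$ and continuous in $\kappa$.

For $|\zeta|\leq r\gamma$, the potential belongs to the family \eqref{family} with $\mu=(\zeta/\gamma)^d$ and $\mu'=u\mu$. For this family, $\mathcal E(\mu,\mu')\equiv Q(2)/2$ is bounded and holomorphic on $\mathbb D$. Collecting its Taylor terms by total degree defines the polynomials $e_n$,
\begin{equation}\label{en}
\mathcal E(\mu,u\mu)=\sum_{n\geq0}\frac{e_n(u)}{(dn+1)!}\,(2^d\mu)^n\,.
\end{equation}
This is the series in \eqref{P2}. The pure Bessel problem on the half-line has $M=1$ and $Q(t)=t$, so causality gives $e_0=1$.

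Next, rescale the segment $[0,\zeta]$ to unit speed. The potential becomes $e^{2i\varphi}U(e^{i\varphi}S)$ on $0<S\leq|\zeta|$, where $\varphi=\arg\zeta$. If $\widetilde Q$ is the corresponding function \eqref{Q}, then
\begin{equation}\label{Etilde}
E(2\zeta;\kappa)=\frac{\widetilde Q(2|\zeta|)}{2|\zeta|}\,.
\end{equation}
For $\zeta\in\theta\Omega$ with $|\zeta|\geq r$, Lemma \ref{L3} applies with $\ell_0=r$ and $U_0=U_\theta$ from \eqref{Ubound}. This gives the uniform exponential bound on $E$.

Finally, let $\zeta>0$. By causality, $\widetilde Q(2\zeta)$ equals $Q(2\zeta)$ for the full half-line with the horizon solution. By \eqref{Etilde} the latter function is $Q(t)=tE(t;\kappa)$, and \eqref{Q} becomes \eqref{P2}. This proves (P2).

\subsection{Large momenta}

We first reduce (P3) to a condition at one point. Let $|u|\leq2$, let $y_0$ be a point with $|y_0|=r/4$, and put $\zeta=s(y_0)$. For small $r$ we have $r/8\leq|\zeta|\leq r/2$, so $(\mu,\mu')=\zeta^d(1,u)$ lies in $\mathbb D$. Suppose that, for a fixed $c>0$, the horizon solution obeys
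\begin{equation}\label{crit}
|w(y_0)|\leq\varepsilon_0\,,\qquad\Re(\lambda\zeta)\geq c\,|\lambda\zeta|\,.
\end{equation}
By \eqref{scaling} and Lemma \ref{L1}, for large $|\lambda|$ we have $A\neq0$. Moreover, $M$ differs by $O(e^{-2c|\lambda\zeta|})$ from its value for the solution with $w(y_0)=0$. For that solution, causality and scaling give
\begin{equation}
Q(t)=t\,\mathcal E\big((t/2)^d\mu,\,(t/2)^d\mu'\big)\,,\qquad t\leq2\,,
\end{equation}
while $|Q|\leq Ce^{Pt}$ for all $t$. Watson's lemma, applied to \eqref{Q} with argument $\lambda\zeta$, and the series \eqref{en} give
\begin{equation}
M=\sum_{n<N}e_n(u)\,\lambda^{-dn}+O(|\lambda|^{-dN})\,.
\end{equation}
This is \eqref{P3}. It remains to verify \eqref{crit} in the three regions.

\paragraph{Region (i)} Take $y_0$ real. Let $\xi=\int_z^1dz/\sqrt f$ and $\tilde\chi=z^{(1-d)/2}f^{1/4}\Phi$. Then
\begin{equation}
\partial_\xi^2\tilde\chi=(k^2+\widetilde U)\tilde\chi\,,\qquad\widetilde U=\frac{(2p/d)^2-1/4}{\xi^2}+\dots\,,
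\end{equation}
where the omitted term is independent of $k$, and is even and analytic at $\xi=0$. As $k\to\infty$ at fixed $k\xi$, the Frobenius series of the horizon solution converges, after normalization, to $\sqrt{k\xi}\,I_{2p/d}(k\xi)$. The convergence is uniform in $p$. The logarithmic derivative of this Bessel solution with respect to $k\xi$ tends to $1$ at infinity, also uniformly in $p$.

We can therefore choose a large constant $\xi_0$ with two properties, valid for all large $k$. First, $|\partial_\xi\tilde\chi/(k\tilde\chi)-1|\leq\varepsilon_0/2$ at $\xi=\xi_0/k$. Second, $|\widetilde U|<\varepsilon_0k^2/2$ between that point and $y_0$. Lemma \ref{L2}, with $S\to-\xi$, $p\to k$ and $c=1$, carries the first bound to $y_0$.

As $k\to\infty$ we have $u\to1$ and $\lambda/k\to1$. Near $y_0$ we also have $ds/d\xi\to-1$, and $\chi$ becomes proportional to $\tilde\chi$. Hence \eqref{crit} holds for large $k$.

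\paragraph{Regions (ii) and (iii)} Here $\Re\kappa^2\geq0$, so $|u|\leq1$ and $|\lambda|\geq|p|$. It is enough to find a path from $y=0$ to $\Re y=\infty$ with two properties, uniformly in $\kappa$. We need $\Re(p\,dS)\geq c\,|p\,dS|$ on the whole path, and we need $U$ to be bounded beyond the point $y_0$ where the path reaches $|y|=r/4$. Lemma \ref{L2} then gives the first condition in \eqref{crit} for large $P$. The second follows from $\lambda\zeta=\int_0^{y_0}p\,dS$.

In region (ii) the real axis is such a path, because on it $\Re q\geq1$, $|\eta|\leq1$ and $|\arg\sqrt q|\leq\pi/4$.

For region (iii), note that $z(y)$ is analytic near $[0,\infty)$, and that at large $\Re y$ the function $f$ is a convergent series in $e^{-dy}$ starting at first order. There are therefore $0<\vartheta<\pi/4$ and $C_1\geq1$ such that, in the sector $|\arg y|\leq\vartheta$, the function $z(y)$ is holomorphic, $|f(y)|\leq C_1f(\Re y)$, and $|z|$ is bounded below for $|y|\geq r/4$. Put
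\begin{equation}
\varepsilon_1=\frac{\vartheta}{4C_1}\,,\qquad\delta_0=\frac{\varepsilon_1}8\,,
\end{equation}
and let $y_1$ be the smallest $y\geq0$ at which $|\kappa|^2f\leq\varepsilon_1$. The path follows the real axis up to $y_1$ and then the ray $y_1+e^{-i\vartheta}\mathbb R_+$.

On the first piece $q=1-i|\kappa|^2f$ with $|\kappa|^2f\geq\varepsilon_1$, so $-\pi/4\leq\arg\sqrt q\leq-\varepsilon_1/4$. On the second piece $|q-1|\leq\vartheta/4$, so $|\arg\sqrt q|\leq\vartheta/4$. For $-\delta_0\leq\arg p\leq\pi/2+\delta_0$, both pieces then satisfy
\begin{equation}
|\arg(p\sqrt q\,dy)|\leq\frac\pi2-\delta_0\,.
\end{equation}
On both pieces $f$, $\eta$ and $1/q$ are bounded, and hence so is $U$ beyond $y_0$. The conjugate region follows by complex conjugation. This proves (P3).

\end{document}
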